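\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\plan}{\mathcal{P}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\G}{\mathcal{G}}
\DeclareMathOperator{\numb}{\mathbf{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Des}{Des}

\title{Counting arbitrary subgraphs in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\numb_\plan(n,H)$ for the largest number of copies of $H$ that a planar graph on $n$ vertices can contain. We prove that there is an absolute constant $C$ such that
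\[
\lfloor n/h\rfloor^{f(H)}\leq\numb_\plan(n,H)\leq C^h(n/h)^{f(H)}
\]
for every planar graph $H$ on $h$ vertices and every $n\geq h$, where $f(H)$ is the flap-number of $H$. This determines $\numb_\plan(n,H)$, for all $H$ and $n$ at once, up to a bounded factor per vertex of $H$. The same holds on every surface. We also prove an upper bound of this form for graphs with no $K_{s,t}$ minor. In particular, such a graph has at most $C^hn$ subgraphs which are $s$-connected and have $h$ vertices, where now $C=C(s,t)$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $\numb(G,H)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\numb_\G(n,H)$ for the maximum of $\numb(G,H)$ over the $n$-vertex members $G$ of a class $\G$. The class of planar graphs is $\plan$. The letter $h$ always stands for $\abs{V(H)}$.

The problem of estimating $\numb_\plan(n,H)$ goes back to Hakimi and Schmeichel~\cite{HS} and to Alon and Caro~\cite{AC}. Work on it has followed two lines.

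The first line concerns the exponent of $n$. Wormald~\cite{Wormald} and Eppstein~\cite{Eppstein} proved Perles' conjecture that $\numb_\plan(n,H)=O(n)$ for each $3$-connected $H$. Huynh, Joret and Wood~\cite{HJW} then showed that $\numb_\plan(n,H)=\Theta(n^{f(H)})$ for each fixed planar $H$, where $f(H)$ is defined below, and Liu~\cite{Liu} found the exponent in every hereditary class of bounded expansion. These theorems apply to all $H$, but they say little about the coefficient of $n^{f(H)}$.

The second line concerns this coefficient. Cox and Martin~\cite{CM} bounded it for paths of odd order, even cycles and many edge-blow-ups by reducing to optimization problems on weighted graphs. For instance, they proved that
\[
(1-o(1))\frac{n^m}{m^m}\leq\numb_\plan(n,C_{2m})\leq(1+o(1))\frac{n^m}{m!}.
\]
For each of their families, the upper and lower bounds differ by a factor of $2^{O(h)}$. The exact coefficient has since been found for even cycles by Lv et al.~\cite{Lv}, and for paths of odd order and odd cycles by Liu and Wu~\cite{LW1,LW2}; see also~\cite{AS}. All of these arguments depend on the special shape of $H$.

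We show that a bound with the accuracy obtained by Cox and Martin holds for every planar graph $H$, and for every $n$.

\begin{defn}
For $A\subseteq V(H)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and put $N[A]=A\cup N(A)$. Let $A^+$ be obtained from $H[N[A]]$ by making $N(A)$ a clique. Suppose that $A$ is \emph{connected}, meaning that $H[A]$ is non-empty and connected.
\begin{itemize}
\item $A$ is an \emph{$s$-flap} if $\abs{N(A)}<s$.
\item $A$ is a \emph{planar flap} if $\abs{N(A)}\leq 2$ and $A^+$ is planar.
\end{itemize}
Two sets are \emph{independent} if they are disjoint and no edge joins them. Let $f_s(H)$ and $f(H)$ be the largest number of pairwise independent $s$-flaps and planar flaps, respectively.
\end{defn}

The number $f(H)$ is the \emph{flap-number} of~\cite{HJW}, where it is defined in terms of separations.

\begin{theorem}\label{thm:planar}
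There is an absolute constant $C$ such that, for every planar graph $H$ on $h$ vertices and every $n\geq h$,
\[
\Bigl\lfloor\frac nh\Bigr\rfloor^{f(H)}\leq\numb_\plan(n,H)\leq C^h\Bigl(\frac nh\Bigr)^{f(H)}.
\]
\end{theorem}

In particular, $\numb_\plan(n,H)$ is within a factor of $2^{O(h)}$ of $\binom{n}{f(H)}$. The graph $H$ may grow with $n$ at any rate.

The lower bound is the construction of~\cite{HJW}; the upper bound is new. The explicit constants in the earlier general arguments~\cite{HJW,HW} come from the sunflower lemma and have size at least $h^{\Omega(h^2)}$, even for forests. Theorem~\ref{thm:planar} replaces them by $C^hh^{-f(H)}$.

Apart from the value of $C$, there is little room to improve the theorem in terms of $h$ and $f(H)$. If $H$ is a triangulation on $h\geq4$ vertices with no separating triangle, then $f(H)=1$ and $\numb_\plan(n,H)=\lfloor\frac{n-3}{h-3}\rfloor$~\cite{AC}. If $H$ is a star on $h\geq 3$ vertices, then $f(H)=h-1$ and $\numb_\plan(n,H)\geq\binom{n-1}{h-1}$. For large $n$ this exceeds $(n/h)^{f(H)}$ by a factor of $e^{h-o(h)}$.

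Theorem~\ref{thm:planar} is the spherical case of the following result.

\begin{theorem}\label{thm:surface}
Let $\G$ be the class of graphs embeddable in a surface $\Sigma$. There is a constant $C=C(\Sigma)$ such that, for every $H\in\G$ on $h$ vertices and every $n\geq h$,
\[
\Bigl\lfloor\frac nh\Bigr\rfloor^{f(H)}\leq\numb_\G(n,H)\leq C^h\Bigl(\frac nh\Bigr)^{f(H)}.
\]
\end{theorem}

Every proper minor-closed class excludes some biclique, so our next theorem applies to all such classes.

\begin{theorem}\label{thm:minor}
For all positive integers $s,t$ there is a constant $C$ with the following property. If $G$ has $n$ vertices and no $K_{s,t}$ minor, and $H$ has $h\leq n$ vertices, then
\[
\numb(G,H)\leq C^h\Bigl(\frac nh\Bigr)^{f_s(H)}.
\]
\end{theorem}

This sharpens the theorems of Wormald and Eppstein on highly connected subgraphs.

\begin{corollary}\label{cor:connected}
An $n$-vertex graph with no $K_{s,t}$ minor has at most $C^hn$ subgraphs which are $s$-connected and have $h$ vertices, where $C=C(s,t)$.
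\end{corollary}

Thus $3$-connected subgraphs of a planar graph obey the same kind of bound as connected subgraphs of a graph of bounded degree, however large the degrees may be. We likewise obtain the uniform version of a theorem of Huynh and Wood~\cite{HW}. Let $\alpha_k(H)$ be the size of a largest stable set of vertices of degree at most $k$ in $H$.

\begin{corollary}\label{cor:forest}
Let $k,t\geq1$, and let $\G$ be a minor-closed class which contains all graphs of treewidth at most $k$ but does not contain $K_{k+1,t}$. For every forest $H$ on $h$ vertices and every $n\geq h$,
\[
\Bigl\lfloor\frac nh\Bigr\rfloor^{\alpha_k(H)}\leq\numb_\G(n,H)\leq C^h\Bigl(\frac nh\Bigr)^{\alpha_k(H)},\qquad\text{where }C=C(k,t).
\]
\end{corollary}

Section~\ref{sec:key} states the three lemmas behind our upper bounds, and Section~\ref{sec:keyproofs} proves them. Theorems~\ref{thm:planar} and~\ref{thm:surface} are deduced in Section~\ref{sec:surface}, and Theorem~\ref{thm:minor} and its corollaries in Section~\ref{sec:minor}. Some questions are collected in Section~\ref{sec:remarks}.

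\subsection{Notation and preliminaries}

A \emph{labeled copy} of $H$ in $G$ is an injection $V(H)\to V(G)$ taking edges to edges. There are $\abs{\Aut H}\cdot\numb(G,H)$ of these. We identify paths, blocks and components with their vertex sets when convenient. A \emph{Kuratowski graph} is a subdivision of $K_5$ or $K_{3,3}$. We often use the fact that two planar graphs glued along a common edge form a planar graph.

We need three standard properties of graphs with an excluded minor.

\begin{theorem}\label{thm:known}
For every $p$ there are positive integers $d=d(p)$, $w=w(p)$ and $c=c(p)$ such that the following hold.
\begin{enumerate}
\item[(i)] \textup{(Mader~\cite{Mader})} The vertices of a graph with no $K_p$ minor can be ordered so that each has at most $d$ later neighbors.
\item[(ii)] \textup{(van den Heuvel et al.~\cite{wcol})} If $G$ has no $K_p$ minor, then for each $r\geq1$ there is a linear order $<_r$ of $V(G)$ such that $\abs{W_r(x)}\leq w^r$ for all $x$. Here $W_r(x)$ is the set of vertices $y$ for which some $x$--$y$ path of length at most $r$ has $y$ as its $<_r$-least vertex.
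\item[(iii)] \textup{(Amini, Fomin and Saurabh~\cite{AFS}; see also~\cite{BBK})} Up to isomorphism, at most $c^h$ graphs on $h$ vertices have no $K_p$ minor.
\end{enumerate}
\end{theorem}

The bound proved in~\cite{wcol} is in fact polynomial in $r$. In the ordering from (i), each vertex is the first vertex of at most $2^d$ cliques.

\begin{theorem}[Ellingham, Nam and Voss~\cite{ENV}]\label{thm:env}
Let $H$ be connected and let $\gamma\colon V(H)\to\{2,3,\dots\}$. Suppose that $H-U$ has at most $2+\sum_{v\in U}(\gamma(v)-2)$ components for every $U\subseteq V(H)$. Then $H$ has a spanning tree in which each vertex $v$ has degree at most $\gamma(v)$.
\end{theorem}

\begin{theorem}[Miller~\cite{Miller}, Archdeacon~\cite{Arch}; see~\cite{HJW}]\label{thm:genus}
If two graphs share at most two vertices, then the Euler genus of their union is at least the sum of their Euler genera.
\end{theorem}

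Finally, Euler's formula shows that a graph of Euler genus at most $g$ has no $K_{3,2g+3}$ minor.

\section{The three key lemmas}\label{sec:key}

We count labeled copies of $H$ by first placing a small set $Z\subseteq V(H)$ and then extending the placement to the rest of $H$. The set $Z$ depends on an orientation of $H$.

\begin{defn}
A set $A$ of vertices in an oriented graph is \emph{closed} if no arc has its head in $A$ and its tail outside $A$.
\end{defn}

Minors, connectivity and flaps always refer to the underlying undirected graph. The first lemma chooses $Z$.

\begin{lemma}[Selection lemma]\label{lem:select}
Let $H$ be acyclically oriented.
\begin{enumerate}
\item[(a)] For each $s\geq1$, some set of at most $f_s(H)$ vertices meets every closed $s$-flap.
\item[(b)] Some set of at most $f(H)$ vertices meets every closed planar flap.
\end{enumerate}
\end{lemma}

The second lemma says that, up to symmetry, placing a vertex costs about $n/h$ rather than $n$.

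\begin{lemma}[Placement lemma]\label{lem:place}
Let $G$ have $n$ vertices and no $K_p$ minor, let $H$ have $h\leq n$ vertices, and let $Z\subseteq V(H)$. The labeled copies of $H$ in $G$ have at most
\[
C^h\cdot\abs{\Aut H}\cdot(n/h)^{\abs Z}
\]
distinct restrictions to $Z$, where $C=C(p)$.
\end{lemma}

The third lemma says that the remaining vertices cost a constant each, on average.

\begin{lemma}[Extension lemma]\label{lem:extend}
Let $G$ and $H$ be oriented graphs, where $G$ has out-degrees at most $d$, and let $Z\subseteq V(H)$. Suppose that either
\begin{enumerate}
\item[(a)] $G$ has no $K_{s,t}$ minor and $Z$ meets every closed $s$-flap of $H$, or
\item[(b)] $G$ has Euler genus at most $g$ and $Z$ meets every closed planar flap of $H$.
\end{enumerate}
Then each map $Z\to V(G)$ extends to at most $C^h$ orientation-preserving labeled copies of $H$, where $C=C(d,s,t)$ in case (a) and $C=C(d,g)$ in case (b).
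\end{lemma}

The plan of fixing a few vertices and extracting a biclique minor from too many extensions comes from~\cite{Eppstein,HJW,HW}, where it is carried out with the sunflower lemma. We instead fix one vertex at a time, always at a popular position, in the spirit of the spread families of~\cite{ALWZ}. A single step may lose a factor polynomial in $h$. The main point is to arrange that an expensive step cuts a long path of $H$ far from both of its ends, which cannot happen often.

\subsection{Proofs of the key lemmas}\label{sec:keyproofs}

\paragraph{The selection lemma.}
The argument is a vertex version of the usual uncrossing of isolating cuts (see~\cite{DJPSY}).

\begin{proof}[Proof of Lemma~\ref{lem:select}]
We treat both parts together, writing \emph{flap} for $s$-flap in (a) and for planar flap in (b). A non-empty closed set $A$ contains a source of $H$, whereas $N(A)$ contains none. Let $Z$ be an inclusion-minimal set of sources meeting every closed flap. By minimality, each $z\in Z$ lies in a flap $A$ with $N[A]\cap Z=\{z\}$. Among all such flaps, closed or not, choose $A_z$ with $\abs{N(A_z)}$ smallest, and subject to this with $\abs{A_z}$ smallest. It suffices to show that these flaps are pairwise independent.

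Fix $z\neq z'$ in $Z$, and write $A=A_z$ and $A'=A_{z'}$. Let $E$ be the component of $H[A\setminus N[A']]$ containing $z$, and let $E'$ be the component of $H[A'\setminus N[A]]$ containing $z'$. Then
\[
N(E)\subseteq(N(A)\setminus A')\cup(N(A')\cap A),\qquad
N(E')\subseteq(N(A')\setminus A)\cup(N(A)\cap A'),
\]
and hence
\[
\abs{N(E)}+\abs{N(E')}\leq\abs{N(A)}+\abs{N(A')}.
\]
Any connected subset of $A$ with fewer than $\abs{N(A)}$ neighbors is a flap. In case (b) this is because it has at most one neighbor and $A^+$ is planar. The choice of $A$ therefore gives $\abs{N(E)}\geq\abs{N(A)}$. Likewise $\abs{N(E')}\geq\abs{N(A')}$, so both are equalities. If $E$ is a flap, then the choice of $A$ forces $E=A$, which means that $A$ and $A'$ are independent.

Suppose that $E$ is not a flap. Then we are in case (b), $E^+$ is non-planar, and $N(E)=\{a,b\}$ and $N(A)$ both have two elements. Since $A^+$ is planar and contains $H[N[E]]$, the vertices $a$ and $b$ lie in different components of $A^+-E$. The two vertices of $N(A)$ are adjacent in $A^+-E$, so one of these components, say $L\ni b$, avoids $N(A)$. Now $E\cup L$ is a connected subset of $A$ which contains $z$ and has $a$ as its only neighbor. This contradicts the choice of $A$.
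\end{proof}

\paragraph{The placement lemma.}
We will place the vertices of $Z$ while walking around a spanning tree of $H$. Vertices of large degree in this tree are costly, so we first show that their cost is covered by automorphisms of $H$.

\begin{prop}\label{prop:tree}
Every connected graph $H$ with no $K_p$ minor has a spanning tree $R$ such that
\[
\prod_{v\in V(H)}\deg_R(v)!\leq C^h\abs{\Aut H},\qquad\text{where }C=C(p).
\]
\end{prop}

\begin{proof}
We may assume that $p\geq 3$. Suppose that a set $B$ is the neighborhood of each of $p$ disjoint connected sets. Contracting one of these sets into a vertex of $B$ joins that vertex to the rest of $B$. It follows that $\abs B\leq p-2$, and that such contractions can make $B$ a clique.

Take a depth-first search tree of $H$ with root $o$, so that every edge of $H$ joins a vertex to one of its ancestors. Let $\Des(v)$ consist of $v$ and its descendants. For $v\neq o$, the set $N(\Des(v))$ consists of ancestors of $v$ and includes its parent. For $B\subseteq V(H)$, put
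\[
V_B=\{v\neq o:N(\Des(v))=B\},\qquad k_B=\abs{V_B}.
\]
The members of $V_B$ are siblings. Call $B$ \emph{heavy} if $k_B\geq p$; in this case $\abs B\leq p-2$.

Let $\sigma$ be a choice of a linear order on $V_B$ for each heavy $B$. Form $H_\sigma$ from $H$ by making every heavy $B$ a clique and adding a directed path through $V_B$ in the chosen order. These paths join siblings, so their edges are distinct from all the other edges.

\begin{claim}\label{claim:sigma}
$H_\sigma$ has no $K_{2p}$ minor.
\end{claim}
\begin{proof}
Let $V^*$ consist of $o$ and the members of $V_B$ for all heavy $B$. For $v\in V^*$, let $O_v$ be the set of vertices whose path to the root first meets $V^*$ at $v$. Define bags
\[
X_v=O_v\cup N(\Des(v))\quad(v\in V^*),\qquad Y_B=B\cup V_B\quad(B\text{ heavy}).
\]
Make $X_v$ a child of $Y_B$ when $v\in V_B$. Make $Y_B$ a child of $X_v$ when the common parent of $V_B$ lies in $O_v$; in this case $B\subseteq X_v$. Every edge of $H_\sigma$ lies in a bag, and the bags containing any given vertex form a subtree. So we have a tree-decomposition. It suffices to show that its torsos have no $K_{2p}$ minor, where the torso of a bag is formed by making its intersection with each adjacent bag a clique.

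Deleting $B$ from the torso of $Y_B$ leaves a path. From the torso of $X_v$, delete the at most $p-1$ vertices of $N(\Des(v))\cup\{v\}$. What remains is contained in the graph obtained from $H[X_v]$ by making $B$ a clique for each child $Y_B$ of $X_v$. This graph is a minor of $H$, because the corresponding sets $\Des(u)$, $u\in V_B$, are disjoint from one another and from $X_v$. The claim follows.
\end{proof}

Mark each edge of $H_\sigma$ as an edge of $H$, a new clique edge, or an arc with its direction. By Claim~\ref{claim:sigma} and parts (i) and (iii) of Theorem~\ref{thm:known}, the marked graphs fall into at most $C_1^h$ isomorphism classes, where $C_1=C_1(p)$. An isomorphism between two of them is an automorphism of $H$, and the arcs determine $\sigma$. So each class arises from at most $\abs{\Aut H}$ choices of $\sigma$, and
\begin{equation}\label{eqn:aut}
\prod_{B\text{ heavy}}k_B!\leq C_1^h\abs{\Aut H}.
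\end{equation}

\begin{claim}\label{claim:components}
There is an integer $c_1=c_1(p)$ such that, for each non-empty $U\subseteq V(H)$, the graph $H-U$ has at most $c_1\abs U+\sum_{B\subseteq U\text{ heavy}}k_B$ components.
\end{claim}
\begin{proof}
Examine the components of $H-U$ in turn. Whenever the neighborhood of the current component is not yet a clique, contract the component into a neighbor so as to create a new edge in $U$. The resulting graph on $U$ has no $K_p$ minor. With $d=d(p)$, it follows that at most $d\abs U$ components are contracted, and that the neighborhood of any other component is one of at most $2^d\abs U$ non-empty cliques. Thus at most $(d+2^d)\abs U$ different neighborhoods occur.

Let $B$ be the neighborhood of at least $p$ components, so that $\abs B\leq p-2$. Let $b$ be a vertex of $B$ of greatest depth. Deleting $B$ from the tree path between $o$ and $b$ leaves at most $\abs B$ subpaths, so at most $\abs B$ of these components meet the path. Let $M$ be one which does not. It contains a neighbor of $b$, so it meets $\Des(v)$ for some child $v$ of $b$. The sets $M$ and $\Des(v)$ are connected, and each avoids the neighborhood of the other. Hence $M=\Des(v)$ and $v\in V_B$.

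So any set $B$ is the neighborhood of at most $k_B+p$ components, and this is at most $2p$ unless $B$ is heavy. Take $c_1=2p(d+2^d)$.
\end{proof}

Order the vertices of one graph $H_\sigma$ as in Theorem~\ref{thm:known}(i), and assign each heavy set to its first vertex. Heavy sets are cliques of $H_\sigma$, so each vertex receives at most $\ell=2^{d(2p)}$ of them. Put $\gamma(v)=c_1+2+\sum_Bk_B$, where the sum is over the sets assigned to $v$. By Claim~\ref{claim:components} and Theorem~\ref{thm:env}, there is a spanning tree $R$ with $\deg_R(v)\leq\gamma(v)$ for all $v$. The multinomial theorem gives
\[
\gamma(v)!\leq(\ell+1)^{\gamma(v)}(c_1+2)!\prod_{B\text{ assigned to }v}k_B!.
\]
The sets $V_B$ are disjoint, so $\sum_v\gamma(v)\leq(c_1+3)h$. Multiplying over $v$ and applying~\eqref{eqn:aut} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:place}]
We may assume that $G$ contains $H$ and that $Z\neq\varnothing$. Add a universal vertex to each of $G$ and $H$. This increases $p$ by one, multiplies $\abs{\Aut H}$ by at most $h+1$, and does not increase $n/h$. So we may also assume that $H$ is connected and $h\geq2$.

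Let $R$ be the tree from Proposition~\ref{prop:tree}. Starting in $Z$, take a closed walk which traverses each edge of $R$ twice, and list $Z=\{z_0,\dots,z_m\}$ in order of first visit. For $1\leq i\leq m$, let $Q_i$ be the part of the walk between the first visits to $z_{i-1}$ and $z_i$, and let $r_i\geq 1$ be its length. Then $\sum_ir_i\leq2h$, and each vertex $v$ lies on at most $\deg_R(v)+1$ of the walks $Q_i$.

With the notation of Theorem~\ref{thm:known}(ii), define for $y\in V(G)$
\[
W_r^*(y)=\{x:y\in W_r(x)\},\qquad\nu(y)=\sum_{r\geq1}\frac{\abs{W_r^*(y)}}{(2w)^r}.
\]
Double counting gives $\sum_y\nu(y)\leq n$. Generate a random sequence as follows. Choose $x_0\in V(G)$ uniformly. For $i=1,\dots,m$, choose a vertex $y\in W_{r_i}(x_{i-1})$ uniformly, and then choose $x_i\in W_{r_i}^*(y)$ uniformly.

Fix a labeled copy $\phi$, and let $y_i$ be the $<_{r_i}$-least vertex of $\phi(Q_i)$. Then $y_i$ belongs to both $W_{r_i}(\phi(z_{i-1}))$ and $W_{r_i}(\phi(z_i))$, so
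\begin{equation}\label{eqn:prob}
\Pr\bigl[x_i=\phi(z_i)\text{ for all }i\bigr]\geq\frac1n\prod_{i=1}^m\frac1{w^{r_i}(2w)^{r_i}\nu(y_i)}\geq\frac1{n(2w^2)^{2h}\prod_i\nu(y_i)}.
\end{equation}
Let $a_v$ be the number of indices $i$ with $y_i=\phi(v)$. Then $a_v\leq\deg_R(v)+1$ and $\sum_va_v=m$. The weighted AM--GM inequality gives (with $0^0=1$)
\[
\prod_{i=1}^m\nu(y_i)\leq\Bigl(\frac nm\Bigr)^m\prod_va_v^{a_v}\leq e^{2h}\Bigl(\frac nh\Bigr)^m\prod_v(\deg_R(v)+1)!\leq(4e^2)^h\Bigl(\frac nh\Bigr)^m\prod_v\deg_R(v)!.
\]
Here we used $(h/m)^m\leq e^h$, $a^a\leq e^aa!$ and $a+1\leq 2^a$; the resulting bound is trivial when $m=0$. Distinct restrictions to $Z$ give disjoint events in~\eqref{eqn:prob}. Hence the number of restrictions is at most
\[
h\,(16e^2w^4)^h\Bigl(\frac nh\Bigr)^{m+1}\prod_v\deg_R(v)!,
\]
and Proposition~\ref{prop:tree} finishes the proof.
\end{proof}

\paragraph{The extension lemma.}
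Let $\F$ be a non-empty set of labeled copies of $H$, and let $t\geq 2$. Say that a non-empty set $T\subseteq V(H)$ is \emph{constrained} if there are no $\phi_1,\dots,\phi_t\in\F$ for which $\phi_1(T),\dots,\phi_t(T)$ are pairwise disjoint.

\begin{prop}\label{prop:popular}
Let $T$ be constrained, and let $\omega\colon T\to(0,1]$ satisfy $\sum_{u\in T}\omega(u)\leq1$. Then there are $u\in T$ and $x\in V(G)$ such that $\phi(u)=x$ for at least $(\omega(u)/t)^2\abs\F$ members $\phi$ of $\F$.
\end{prop}
\begin{proof}
Choose $\phi_1,\dots,\phi_t\in\F$ uniformly and independently, and put $\pi_u=\max_x\Pr[\phi_1(u)=x]$. For $u,v\in T$ we have $\Pr[\phi_1(u)=\phi_2(v)]\leq\min\{\pi_u,\pi_v\}\leq\sqrt{\pi_u\pi_v}$. Two of the sets $\phi_i(T)$ always intersect, so the union bound gives $1\leq t^2\bigl(\sum_{u\in T}\sqrt{\pi_u}\bigr)^2$. Hence $\sqrt{\pi_u}\geq\omega(u)/t$ for some $u$.
\end{proof}

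The next two propositions are used only in case (b), where we must also handle sets with at most two neighbors which fail to be planar flaps. Such sets can occur even when $H$ is planar.

Call $A\subseteq V(H)$ a \emph{core} if there are a block $D$ of $H$ and distinct vertices $a,b\in D$ such that $A$ is a component of $D-\{a,b\}$ and $D[A\cup\{a,b\}]+ab$ is non-planar. The block $D$ is then $2$-connected and is determined by $A$. The vertices $a,b$ are precisely the neighbors of $A$ in $D$; we call them the \emph{ends} of $A$. If $M$ is connected and $\abs{N(M)}\leq2$, then a core $A\subseteq M$ is \emph{active in $M$} if its ends are joined by a path in $M^+-A$.

\begin{prop}\label{prop:core}
If $M$ is connected, $\abs{N(M)}\leq2$ and $M^+$ is non-planar, then some core is active in $M$.
\end{prop}
\begin{proof}
Note that $M$ is a component of $H-N(M)$. If $\abs{N(M)}=2$, write $N(M)=\{x,y\}$. Let $J\subseteq M^+$ be a Kuratowski graph. In each case below we find $\Gamma\subseteq H$ and $a,b\in\Gamma$ such that $\Gamma+ab$ is non-planar. By gluing along $ab$, some component $A$ of $\Gamma-\{a,b\}$ then has $\Gamma[A\cup\{a,b\}]+ab$ non-planar. This $A$ will be the required core.

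Suppose first that $J$ does not use the edge $xy$, or that $x$ and $y$ lie in a common block of $H$. As $J$ is $2$-connected, all its edges other than $xy$ lie in one block $D$. If $D$ contains two vertices of $N(M)$, take $\Gamma=D[N[M]\cap D]$ and $\{a,b\}=\{x,y\}$. Otherwise $D-N(M)$ is connected and meets $M$, so $D\subseteq N[M]$; take $\Gamma=D$, and let $ab$ be an edge of $D$ containing $D\cap N(M)$. In both cases $A$ is a core contained in $M$, and the edge $ab$ of $M^+$ makes it active.

Suppose now that $J$ uses $xy$ and that $x,y$ lie in no common block. The union of all $x$--$y$ paths in $H$ is a chain of blocks $D_1,\dots,D_k$ with $k\geq2$, and it contains $J-xy$. Let $x_i$ be the common vertex of $D_i$ and $D_{i+1}$, and put $x_0=x$ and $x_k=y$. Every $x$--$y$ path passes through $x_1$, which lies in $M$, so the whole chain lies in $N[M]$. If every $D_i+x_{i-1}x_i$ were planar, then gluing these graphs to the cycle $x_0x_1\cdots x_k$ would give a planar graph containing $J$. So we can take $\Gamma=D_i$ and $\{a,b\}=\{x_{i-1},x_i\}$ for some $i$. The rest of the chain, together with the edge $xy$, makes $A$ active.
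\end{proof}

\begin{prop}\label{prop:disjoint}
Let $A$ and $A'$ be distinct inclusion-minimal cores in a block $D$. If $\abs{D\setminus(A\cup A')}\geq3$, then $A\cap A'=\varnothing$.
\end{prop}
\begin{proof}
We work inside $D$. Let $a,b$ and $a',b'$ be the ends of $A$ and $A'$, and suppose that the cores intersect. Both are connected and neither contains the other, so we may assume that $a\in A'$ and $a'\in A$. By $2$-connectivity, $A\cup A'$ has at least two neighbors. Thus $b$ and $b'$ are distinct and lie outside $A\cup A'$.

It follows that the neighbors of $A\cap A'$ lie in $\{a,a'\}$, and that those of $A\setminus(A'\cup\{a'\})$ lie in $\{a',b\}$. So each component of $D[A]-a'$ is a component of $D-\{a,a'\}$ or of $D-\{a',b\}$. By the minimality of $A$, none of them is a core. Therefore $D[A\cup\{a,b\}]+ab$ is contained in a graph formed by gluing planar graphs to edges of the triangle $aa'b$. Hence it is planar, a contradiction.
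\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
In case (b), put $s=3$ and $t=2g+3$, so that $G$ has no $K_{s,t}$ minor in either case. We may assume that $t\geq2$ and that the set $\F_0$ of extensions to be counted is non-empty. Put $q=2s^2+2s$.

We run a process which maintains
\begin{itemize}
\item a set $S$ with $Z\subseteq S\subseteq V(H)$;
\item a non-empty set $\F\subseteq\F_0$ whose members all agree on $S$; and
\item a collection of disjoint paths in $H-S$, called \emph{segments}. Each segment has an \emph{owner}, which is a vertex of $S$ with a neighbor on the segment. No vertex owns more than two segments.
\end{itemize}
At the start $S=Z$, $\F=\F_0$ and there are no segments. Each step adds one vertex to $S$. At the end $S=V(H)$, so $\abs\F=1$ and again there are no segments.

Call a path in $H-S$ \emph{usable} if it either is a segment or is disjoint from all segments. The following two claims provide constrained sets built from few usable paths.

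\begin{claim}\label{claim:many}
If a component $M$ of $H-S$ has $\abs{N(M)}\geq s$, then some constrained set $T\subseteq M$ is a union of at most $q$ usable paths.
\end{claim}
\begin{proof}
Contract each segment in $M$ to a single vertex. Inside the contracted component, choose an inclusion-minimal connected set with at least $s$ neighbors in $S$. Let $\tau$ be a spanning tree of this set, and let $T\subseteq M$ be the set obtained by undoing the contractions. The members of $\F$ agree on $S$, so $t$ pairwise disjoint images of $T$ would give a $K_{s,t}$ minor in $G$. Thus $T$ is constrained.

Deleting a leaf of $\tau$ (or its only vertex) leaves a set with at most $s-1$ neighbors in $S$. These neighbors own all the segments in that set. So $\tau$ contains at most $2(s-1)+1=2s-1$ contracted segments.

Choose $s$ neighbors of $\tau$ in $S$, and for each of them an adjacent vertex of $\tau$. By minimality, $\tau$ is the smallest subtree containing these vertices, so it is a union of at most $s$ paths. Deleting the contracted segments splits each of these into at most $2s$ usable paths. Together with the segments themselves, this gives at most $2s^2+2s-1$ usable paths whose union is $T$.
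\end{proof}

\begin{claim}\label{claim:few}
In case (b), let $M$ be a component of $H-S$ with $\abs{N(M)}\leq2$, and let $A$ be a core which is active in $M$. Then some constrained set $T\subseteq M$ is the union of $A$ and at most $q$ usable paths.
\end{claim}
\begin{proof}
Let $D$ be the block of $A$, and let $a,b$ be its ends. There are at most four segments in $M$, since their owners lie in $N(M)$. A segment meets $D$ in at most one subpath, so it meets $A$ in at most three subpaths and has at most four pieces outside $A$. Contract each of these at most $16$ pieces in $M^+-A$, and take a path between the images of $a$ and $b$. Deleting the contracted pieces and $N(M)$ from this path leaves at most $19$ usable paths. Let $T$ be the union of these paths, the segments in $M$, and $A$. We have used at most $23\leq q$ paths.

The graph $M^+[T\cup N(M)]$ contains $D[A\cup\{a,b\}]$ and an $a$--$b$ path avoiding $A$. Hence it contains a Kuratowski graph $J$. Suppose that $\phi_1,\dots,\phi_t\in\F$ map $T$ to pairwise disjoint sets. If no edge of $J$ has both ends in $N(M)$, then each $\phi_i(J)$ is a non-planar subgraph of $G$. If $J$ has such an edge $xy$, then $J-xy$ contains an $x$--$y$ path, so each graph $\phi_{2i-1}(J-xy)\cup\phi_{2i}(J-xy)$ is non-planar. Either way, $G$ has $g+1$ non-planar subgraphs which pairwise intersect only within the common image of $N(M)$. This contradicts Theorem~\ref{thm:genus}.
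\end{proof}

We can now describe a step. Suppose that $S\neq V(H)$.

If some arc goes from $S$ to a vertex $u\notin S$, then $\phi(u)$ takes at most $d$ values on $\F$. We keep the members of $\F$ which take the most common value, and add $u$ to $S$. This is an \emph{arc step}.

Otherwise, let $M$ be any component of $H-S$. It is closed and avoids $Z$. So either $\abs{N(M)}\geq s$, or we are in case (b) with $\abs{N(M)}\leq2$ and $M^+$ non-planar. In the first situation, take $T$ from Claim~\ref{claim:many} and put $A=\varnothing$. In the second, use Proposition~\ref{prop:core} to choose $A$ inclusion-minimal among the cores active in $M$, and take $T$ from Claim~\ref{claim:few}.

For each $u\in T\setminus A$, let $P_u$ be one of the at most $q$ given paths which contains $u$. Let $\rho(u)-1$ be the distance along $P_u$ from $u$ to the nearer end. Define
\[
\omega(u)=\frac1{8q\,\rho(u)^2}\quad(u\in T\setminus A),\qquad\omega(u)=\frac1{2\abs A}\quad(u\in A).
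\]
Each path accounts for each value of $\rho$ at most twice, so $\sum_u\omega(u)\leq\pi^2/24+1/2<1$. Take $u$ and $x$ from Proposition~\ref{prop:popular}, keep the members of $\F$ with $\phi(u)=x$, and add $u$ to $S$. This is a \emph{core step} if $u\in A$, and a \emph{path step} otherwise.

After a step of any kind, we update the segments. If $u$ lies on a segment $P$, we replace $P$ by the components of $P-u$. If the step is a path step and $P_u$ is not a segment, we add the components of $P_u-u$ as segments. In both cases $u$ owns the at most two new segments, so the required properties are preserved.

Multiplying the losses over the at most $h$ steps gives
\begin{equation}\label{eqn:loss}
\abs{\F_0}\leq\max\{d,64q^2t^2\}^h\cdot\prod_{\text{path steps}}\rho(u)^4\cdot\prod_{\text{core steps}}\abs A^2.
\end{equation}
It remains to bound the two products.

\medskip
\textbf{Path steps.}
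Let $\Lambda=\prod_P(\abs P+1)$, where $P$ ranges over the current segments. Splitting a segment into parts with $i\leq j$ vertices, possibly empty, multiplies $\Lambda$ by
\[
\frac{(i+1)(j+1)}{i+j+2}\geq\frac{i+1}2.
\]
Creating these parts from a path which was not a segment multiplies $\Lambda$ by $(i+1)(j+1)$, which is larger still. Thus a path step multiplies $\Lambda$ by at least $\rho(u)/2$, and any other step multiplies it by at least $1/2$. Since $\Lambda=1$ both at the start and at the end,
\[
\prod_{\text{path steps}}\rho(u)\leq2^h.
\]

\textbf{Core steps.}
Fix a block $D$, and consider the core steps with $A\subseteq D$. Each of them increases $\abs{S\cap D}$, so at most three begin with $\abs{S\cap D}\leq2$.

Consider one which begins with $\abs{S\cap D}\geq3$. We claim that $A$ is inclusion-minimal among all cores. Let $A_0\subseteq A$ be a core with ends $a_0,b_0$. Some vertex of $S$ lies in a component of $D-\{a_0,b_0\}$ other than $A_0$, so by $2$-connectivity $D-A_0$ contains an $a_0$--$b_0$ path. If this path leaves $N[M]$, then it leaves and returns through the two vertices of $N(M)$, and we can replace that portion by an edge of $M^+$. So $A_0$ is active in $M$, and hence $A_0=A$.

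The cores used in these later steps are distinct, since each step puts a vertex of its core into $S$. Any two of them avoid three common vertices of $D$. By Proposition~\ref{prop:disjoint} they are pairwise disjoint. The block $D$ therefore contributes at most $\abs D^3\,2^{\abs D}\leq2^{5(\abs D-1)}$ to the product of the sizes of the cores. As $\sum_D(\abs D-1)\leq h$, we obtain
\[
\prod_{\text{core steps}}\abs A\leq2^{5h}.
\]

Substituting both bounds into~\eqref{eqn:loss} proves the lemma with $C=2^{14}\max\{d,64q^2t^2\}$.
\end{proof}

\section{Planar graphs and surfaces}\label{sec:surface}

\begin{proof}[Proof of Theorems~\ref{thm:planar} and~\ref{thm:surface}]
We first recall the construction from~\cite{HJW}. Let $A_1,\dots,A_{f(H)}$ be pairwise independent planar flaps, and put $\ell=\lfloor n/h\rfloor$. Replace each $A_i$ by $\ell$ disjoint copies, each attached to $N(A_i)$ in the same way as $A_i$. The new graph has at most $\ell h$ vertices; add isolated vertices until it has $n$. Choosing one copy of each flap gives $\ell^{f(H)}$ copies of $H$.

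To embed this graph in $\Sigma$, start with the minor of $H$ obtained by deleting every $A_i$ and making every $N(A_i)$ a clique. Each $A_i^+$ has a plane drawing with this clique on the outer face. So its copies can be inserted one at a time into faces of an embedding of the minor. This proves the lower bound.

For the upper bound, let $\Sigma$ have Euler genus $g$, and let $G\in\G$ have $n$ vertices and contain $H$. Then $G$ has no $K_p$ minor, where $p=2g+6$. Order $V(G)$ as in Theorem~\ref{thm:known}(i), and direct every edge towards its later end. Each labeled copy of $H$ induces an acyclic orientation of $H$, and $H$ has at most $2^{dh}$ orientations.

Fix one acyclic orientation. Lemma~\ref{lem:select}(b) gives a set $Z$ of size at most $f(H)$ which meets every closed planar flap. By Lemma~\ref{lem:place} and the assumption $n\geq h$, there are at most $C_1^h\abs{\Aut H}(n/h)^{f(H)}$ possible restrictions to $Z$. By Lemma~\ref{lem:extend}(b), each has at most $C_2^h$ extensions inducing this orientation. Therefore
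\begin{equation}\label{eqn:final}
\abs{\Aut H}\cdot\numb(G,H)\leq2^{dh}\cdot C_1^h\abs{\Aut H}\Bigl(\frac nh\Bigr)^{f(H)}\cdot C_2^h.
\end{equation}
The constants $d$, $C_1$ and $C_2$ depend only on $g$, so the upper bound follows.
\end{proof}

The copies in the construction are induced. Both theorems therefore also hold for the maximum number of induced copies of $H$.

\section{Excluded biclique minors}\label{sec:minor}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
The graph $G$ has no $K_{s+t}$ minor. Repeat the argument leading to~\eqref{eqn:final} with $p=s+t$, using part (a) of Lemmas~\ref{lem:select} and~\ref{lem:extend} in place of part (b). This gives~\eqref{eqn:final} with exponent $f_s(H)$ and with constants depending only on $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
If $A$ and $A'$ are independent $s$-flaps of $H$, then $N(A)$ is a set of fewer than $s$ vertices separating them. So $f_s(H)\leq1$ whenever $H$ is $s$-connected. Now sum the bound of Theorem~\ref{thm:minor} over the isomorphism types of $H$. By Theorem~\ref{thm:known}(iii), there are at most $c(s+t)^h$ of them.
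\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
Every $(k+1)$-flap $A$ of a forest contains a vertex of degree at most $k$. This is clear if $\abs A=1$. Otherwise the tree $H[A]$ has two leaves, and each vertex of $N(A)$ has only one neighbor in $A$. So one of these leaves has degree at most $1+\lfloor k/2\rfloor\leq k$ in $H$. Hence $f_{k+1}(H)\leq\alpha_k(H)$, and Theorem~\ref{thm:minor} gives the upper bound.

For the lower bound, take a stable set of $\alpha_k(H)$ vertices of degree at most $k$, replace each of them by $\lfloor n/h\rfloor$ non-adjacent twins, and add isolated vertices as needed. Huynh and Wood~\cite{HW} showed that this graph has treewidth at most $k$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\paragraph{The base of the exponential.}
Our constants are very large, and Theorem~\ref{thm:planar} does not give the exact coefficient for any particular $H$. For example, it does not decide the conjecture of Ghosh et al.~\cite{Ghosh} on paths of even order. The theorem does show that the following question has a finite answer, and stars show that the answer is at least $e$.

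\begin{question}
What is the infimum of the constants $C$ for which the upper bound in Theorem~\ref{thm:planar} holds for all sufficiently large $h$?
\end{question}

\paragraph{Percolation.}
Let $C\geq 1$ be the constant of Corollary~\ref{cor:connected} for $s=t=3$. Keep each vertex of an $n$-vertex planar graph independently with probability $1/(2C)$. The expected number of surviving $3$-connected subgraphs on $h$ vertices is at most $2^{-h}n$. So, with probability at least $1-2/n$, every surviving $3$-connected subgraph has fewer than $2\log_2n$ vertices. No assumption on the degrees is needed.

\paragraph{Other minor-closed classes.}
For a given minor-closed class, $f_s(H)$ may exceed the true exponent, because some $s$-flaps cannot be duplicated within the class. For surfaces we closed this gap by means of cores. We do not know how to close it in general.

\begin{question}
Let $\G$ be a proper minor-closed class, and let $e_\G(H)$ be the exponent of $\numb_\G(n,H)$ determined by Liu~\cite{Liu}. Is there a constant $C=C(\G)$ such that $\numb_\G(n,H)\leq C^h(n/h)^{e_\G(H)}$ for all $H\in\G$ and all $n\geq h$?
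\end{question}

\end{document}
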